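\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Note on scalars, perfect fluids, and what lies beyond the vacuum divide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A shift-invariant scalar field describes a perfect fluid only while its gradient is timelike. We determine what the fluid does afterwards. At a nondegenerate first crossing of the light cone, and with no symmetry assumed, conservation of energy and momentum leaves exactly one possibility, even among weak solutions: the fluid turns into expanding null dust and produces entropy. For the canonical field we prove that every inhomogeneous solution on a compact, ever-expanding, non-accelerating Robertson-Walker universe leaves the fluid regime in finite time. In Gowdy symmetry we follow the self-gravitating fluid for all time from arbitrarily large Lipschitz data. The solution is unique, free of shocks and future geodesically complete. If the matter carries net momentum, all of it is null dust after a finite time. Otherwise its comoving energy decays at least as the inverse cube of the logarithm of the area, and this rate is attained.
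\end{abstract}

\maketitle

\section{Introduction}

What becomes of a perfect fluid when the scalar field that describes it stops being a fluid? The correspondence between the two systems is old~\cite{TT}, and Diez-Tejedor has pointed out that it is in general only temporary~\cite{DT}. In this note we find the evolution that follows. Our fields are classical, the signature is mostly plus, and $8\pi G=c=1$.

Take a shift-invariant Lagrangian $\Lag(X)$ with $\Lag(0)=0$, and with $\Lag'>0$ and $\Lag''\geq0$ for $X>0$. The last inequality says that sound is not faster than light. To a vector field $V$ we associate $X=-\frac12V_\mu V^\mu$ and
\begin{equation}\label{T}
T_{\mu\nu}=\Lag'V_\mu V_\nu+\Lag g_{\mu\nu}\,,\qquad S^\mu=\Lag'V^\mu .
\end{equation}
If $V$ is future timelike, this is a perfect fluid with pressure $p=\Lag$, energy density $\rho=2X\Lag'-\Lag$, Taub current $V$ and entropy flux $S$. The scalar theory sets $V=\nabla\phi$ and $\nabla_\mu S^\mu=0$, and puts no restriction on the sign of $X$. The canonical field, $\Lag=X$, corresponds to the stiff fluid $p=\rho$.

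The fluid must keep $V$ inside the light cone. We have to admit the boundary of the cone too, since its points are limits of fluid states of bounded energy. When $\Lag'(0)>0$, a nonzero null $V$ describes null dust, and only $V=0$ is vacuum. By a \emph{fluid solution} we therefore mean a measurable field $V$, future causal or zero, whose $T$ is locally integrable and satisfies $\nabla_\mu T^{\mu\nu}=0$ in the sense of distributions. We assume no potential and no entropy law.

The evidence in Ref.~\cite{DT} is a test field whose kinetic term changes sign. It is proposed there that at $X=0$, the ``vacuum divide'', the fluid is empty and stays so. Loss of the timelike gradient has since been proved for small perturbations of Robertson-Walker universes with a positive cosmological constant~\cite{Fournodavlos}, and for balls of stiff matter released from rest in flat spacetime~\cite{Gavassino}. These works do not continue the fluid. A common practice is to follow the scalar into $X<0$, where it is no longer a perfect fluid~\cite{LS}. Brady \emph{et al.}~\cite{Brady} found that the stiff limit of self-similar collapse does not follow the scalar there, and that vacuum cannot be attached without a shell. They regarded the continuation as a matter of definition.

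The idea that stiff matter and null dust can turn into each other comes from exact solutions, for self-similar black holes~\cite{BH,HMC} and for colliding waves~\cite{CX}; see Ref.~\cite{FMS} on the ambiguity of the latter. Christodoulou's two-phase model has a similar transition, into ordinary dust at a positive density~\cite{Christodoulou}. Global weak Einstein-Euler solutions with two Killing fields are constructed in Refs.~\cite{LR,LL}, and Ref.~\cite{LL} also considers stiff matter. Their main theorems concern existence and compactness. Our contribution is to show that the transition is forced, to do so locally without symmetry, and to find the final state.

In Section~\ref{example} we continue the example of Ref.~\cite{DT}, and prove that its finite lifetime is shared by every inhomogeneous solution in a non-accelerating universe. Section~\ref{crossing} contains the main result, the unique continuation through a crossing. In Section~\ref{constraints} we solve the constrained evolution globally in Gowdy symmetry, and in Section~\ref{revisiting} we obtain its late-time behavior. Section~\ref{discussion} discusses what remains open.

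\section{A homogeneous example}\label{example}

Let $\Lag=X$ and $g=a^2(\tau)(-d\tau^2+dx^2+dy^2+dz^2)$, with $a$ increasing to infinity. The solution studied in Ref.~\cite{DT} is
\begin{equation}\label{ex}
d\phi=-\frac{c_2}{a^2}\,d\tau+c_1\,dx\,,\qquad X=\frac{c_2^2-c_1^2a^4}{2a^6}\,,
\end{equation}
where we take $c_1,c_2>0$. The kinetic term vanishes at $a_c=\sqrt{c_2/c_1}$. The fluid cannot be empty from then on, because the momentum $a^4T^\tau{}_x=c_1c_2$ is conserved. There is, however, another continuation:
\begin{equation}\label{exdust}
V_\mu dx^\mu=\frac{c_1a_c}{a}\,(-d\tau+dx)\,,\qquad a\geq a_c\,.
\end{equation}
This is null dust. It joins Eq.~(\ref{ex}) continuously and conserves energy and momentum. It has no potential, and its comoving entropy $a^4S^\tau=c_1a_ca$ grows.

Is the crossing peculiar to this example? On a Robertson-Walker spacetime with compact connected sections $N$, the wave equation reads
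\begin{equation}\label{wave}
\partial_\tau(R\,\partial_\tau\phi)=R\,\Delta_N\phi\,,\qquad R=a^2 .
\end{equation}
We shall often assume that, for $\tau_0\leq\tau<\infty$,
\begin{equation}\label{H}
h:=\frac{R'}{2R}>0\,,\qquad h'\leq0\,,\qquad R\to\infty\,.
\end{equation}
Since $h=da/dt$ in cosmic time, this describes a universe that expands without bound and does not accelerate. We write $R_0$ and $h_0$ for the values at $\tau_0$, and $D$ for the gradient on $N$. As in Eq.~(\ref{ex}), only $d\phi$ needs to be single valued.

\begin{theorem}\label{rigid}
Assume~(\ref{H}). A solution of Eq.~(\ref{wave}) with locally bounded $d\phi$ whose gradient is future causal for all $\tau\geq\tau_0$ depends on $\tau$ alone.
\end{theorem}

\begin{proof}
The charge $Q=-R\int_N\partial_\tau\phi$ is conserved, and causality means $|D\phi|\leq-\partial_\tau\phi$. Hence both $\partial_\tau\phi$ and $D\phi$ have $L^1(N)$ norm at most $Q/R$. The harmonic part of $D\phi$ does not depend on time, so it must vanish, and $\phi$ is single valued.

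Let $-\Delta_NY=\kappa^2Y$ with $\kappa>0$, and put
\[
y_1=R\int_NY\partial_\tau\phi\,,\qquad y_2=\kappa R\int_NY\phi=\frac R\kappa\int_NDY\!\cdot\!D\phi\,.
\]
Both are bounded by a constant times $Q$. They obey $y_1'=-\kappa y_2$ and $y_2'=\kappa y_1+2hy_2$, so that
\begin{align}
(y_1^2+y_2^2)'&=4hy_2^2\,,\label{m1}\\
(y_1y_2)'&=\kappa(y_1^2-y_2^2)+2hy_1y_2\,.\label{m2}
\end{align}
Equation~(\ref{m1}) gives $\int hy_2^2\,d\tau<\infty$. Multiply Eq.~(\ref{m2}) by $h$ and integrate. The left side stays bounded, by integration by parts, because $h$ is monotone. Using $2h|y_1y_2|\leq\frac\kappa2y_1^2+\frac{2h_0^2}{\kappa}y_2^2$ we get $\int hy_1^2\,d\tau<\infty$. But $y_1^2+y_2^2$ is nondecreasing and $\int h\,d\tau=\infty$. Thus $y_1=y_2=0$ for every $Y$.
\end{proof}

The same equations bound the lifetime. For a mode with $\kappa>h_0$, set $W=(y_1^2+y_2^2+2hy_1y_2/\kappa)/R$. Then $W'=2h'y_1y_2/(\kappa R)$, so $|W'|\leq|h'|W/(\kappa-h)$ and $W\geq(1-h_0/\kappa)W(\tau_0)$. On the other hand $RW\leq C_YQ^2$ while the gradient is causal. A mode of relative amplitude $\epsilon$ therefore ends the correspondence by the time $a/a_0=O(1/\epsilon)$.

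The hypothesis on the acceleration cannot be dropped. For $a=-1/\tau$ on $[\tau_0,0)$, the solution $\phi=-\tau^3+\epsilon(\sin\kappa\tau-\kappa\tau\cos\kappa\tau)\cos\kappa x$ keeps a timelike gradient forever if $\epsilon$ is small.

\section{The crossing}\label{crossing}

We now allow a general Lagrangian and an arbitrary smooth spacetime. For $V=\nabla\phi$ and $X>0$, the field equation is
\begin{equation}\label{flow}
V(\ln\Lag')=-\Box\phi\,,
\end{equation}
where $V(\cdot)$ is the derivative along $V$. On a $C^2$ solution, $\ln\Lag'$ is then bounded along any compact segment of a flow line. If $\Lag'(0)=0$, as for $p=K\rho$ with $0<K<1$, no such segment can end at $X=0$. We are left with $\Lag'(0)>0$. We normalize $\Lag'(0)=1$ and take $\Lag$ smooth up to $X=0$.

Suppose that $X>0$ before some spacelike slice, and that $X$ vanishes at a point $q$ of that slice. Then $q$ is a minimum of $X$ on the slice, so $dX$ is normal to it. Unless $d\phi$ or $dX$ vanishes at $q$, we are in the following situation.

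\begin{theorem}\label{local}
Let $\phi$ be smooth near $q$ and solve the field equation where $X>0$. Suppose that at $q$ the vector $V=\nabla\phi$ is nonzero and future null, and that $X$ has negative derivative in every future causal direction. Let $\Sigma$ be the spacelike hypersurface $X=0$. The following hold in a neighborhood of $q$.

(a) Exactly one fluid solution agrees with $\nabla\phi$ in the past of $\Sigma$. It is Lipschitz, and in the future of $\Sigma$ it is the null dust $V=fk$, $k=\nabla\Psi$, determined by
\begin{equation}\label{dust}
k_\mu k^\mu=0\,,\qquad\nabla_\mu(f^2k^\mu)=0\,,
\end{equation}
with $\Psi=\phi$, $d\Psi=d\phi$ and $f=1$ on $\Sigma$.

(b) Its expansion $\Theta=\nabla_\mu k^\mu$ is positive, with
\begin{equation}\label{theta}
\Theta|_\Sigma=\frac{\nabla_\mu X\nabla^\mu X}{V(X)}-\Lag''(0)\,V(X)\,,
\end{equation}
where the right side is evaluated on $\phi$. It produces entropy at the rate $\nabla_\mu S^\mu=f\Theta/2>0$, and it has no potential.

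(c) If $\Lag$ is analytic and $(g,\phi)$ is an analytic solution of the Einstein equations, then $g$ has a $C^2$ continuation across $\Sigma$ that solves the Einstein equations with this null dust. On any $C^1$ continuation of $g$ that is smooth up to $\Sigma$ from the future, the only fluid solution is the null dust~(\ref{dust}).
\end{theorem}

\begin{proof}
\emph{Existence.} The vector $V$ is transversal to $\Sigma$, so Eqs.~(\ref{dust}) can be solved by characteristics. Since $k$ is a null gradient, $\nabla_kk=0$, and $T=f^2k\otimes k$ is conserved. The glued field is continuous and piecewise smooth, so its $T$ is conserved across $\Sigma$ as well.

\emph{Expansion.} The function $\Psi-\phi$ vanishes to first order on $\Sigma$. Hence $\nabla^2\Psi-\nabla^2\phi=m\,dX\otimes dX$ there, for some function $m$. Contract with $V$, and use $\nabla^2\Psi(V,\cdot)=0$ and $\nabla^2\phi(V,\cdot)=-dX$. This gives $m=1/V(X)$. Taking the trace and using Eq.~(\ref{flow}) we obtain Eq.~(\ref{theta}). There $V(X)<0$, $\nabla X$ is timelike and $\Lag''(0)\geq0$, so $\Theta>0$. Equation~(\ref{dust}) gives $k(f)=-f\Theta/2$, whence $\nabla_\mu(fk^\mu)=f\Theta/2$. Finally $k(f)\neq0=k(\Psi)$, so $d(f\,d\Psi)\neq0$.

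\emph{Uniqueness.} Choose coordinates $(t,y)$ centered at $q$, with $\Sigma=\{t=0\}$ and $n=-\nabla t$ future timelike. From here on $V$ denotes any fluid solution with the given past, and $X$ and $T$ refer to it. For $t>0$ define
\[
J^\mu=-T^{\mu\nu}k_\nu\,,\qquad e=J(t)=T(k,n)\,,
\]
and set $J=0$ for $t<0$. We will show that $e=0$.

Let $\ell$ be the null vector in the plane of $k$ and $n$ with $g(k,\ell)=-1$. Write $V=\tilde fk+b\,\ell+w$, with $w$ orthogonal to $k$ and $\ell$. Then $\tilde f,b\geq0$, $X=\tilde fb-\frac12|w|^2$, and
\begin{equation}
T(k,k)=\Lag'b^2,\qquad T(k,\ell)=\tfrac12\Lag'|w|^2+X\Lag'-\Lag\,.
\end{equation}
Convexity gives $X\Lag'\geq\Lag\geq0$. Since $n$ is a positive combination of $k$ and $\ell$,
\begin{equation}\label{coercive}
e\geq c\,\Lag'\,(b^2+|w|^2)\,,\qquad c>0\,.
\end{equation}
Moreover $J=\Lag'bV-\Lag k$ has $g(J,J)=-2\Lag'b^2(X\Lag'-\Lag)\leq0$. So $J$ is future causal or zero.

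Conservation of $T$ fixes the flux through $\Sigma$ from the past side, where $T=k\otimes k$ on $\Sigma$. The flux of $J$ through $\Sigma$ is therefore zero, and in the sense of distributions
\begin{equation}\label{key}
\nabla_\mu J^\mu=-\Lag'\,\nabla^2\Psi(V,V)-\Lag\,\Theta\leq Ce\,.
\end{equation}
To see the inequality, note that $\nabla^2\Psi(k,\cdot)=0$. The first term is thus quadratic in $(b,w)$ and is controlled by Eq.~(\ref{coercive}). The pressure term is not controlled by $e$, but it has the right sign because $\Theta>0$. The constant $C$ does not depend on $V$.

Let $\chi=(\delta-t-|y|^2)_+^2$, where $z_+=\max(z,0)$. For small $\delta$, $\chi$ is nonincreasing along future causal curves in $t\geq0$, so $J(\chi)\leq0$. Testing Eq.~(\ref{key}) with $\chi\exp(-Mt)$ gives
\[
(M-C)\int e\,\chi\exp(-Mt)\leq0\,.
\]
Taking $M>C$ we find $e=0$ where $\chi>0$, and so $V=\tilde fk$ there. Conservation of $T$ now reduces to $\nabla_\mu(\tilde f^2k^\mu)=0$, with $\tilde f^2=1$ on $\Sigma$. This is a linear transport equation along the smooth field $k$, and it gives $\tilde f=f$.

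\emph{Gravity.} In harmonic coordinates consider the reduced equations $R_{\mu\nu}=f^2k_\mu k_\nu$, together with $\nabla_kk=0$ and $\nabla_\mu(f^2k^\mu)=0$. Take as data on $\Sigma$ the induced metric, the second fundamental form, $k=\nabla\phi$ and $f=1$. The system can be solved for $\partial_t^2g$, $\partial_tk$ and $\partial_tf$, and the Cauchy-Kovalevskaya theorem applies.

The field $k$ stays null. Its exterior derivative is then annihilated and transported by $k$, and has zero pull-back to $\Sigma$, so $k$ is a gradient. The source is conserved, and the constraints hold because $T$ is continuous on $\Sigma$. The Bianchi identity then propagates the harmonic gauge in the usual way. The two pieces share their fundamental forms and their Ricci tensor on $\Sigma$, so they match to second order in Gaussian coordinates.

For the last assertion, $\Theta|_\Sigma$ involves only first derivatives of the metric. It is still given by Eq.~(\ref{theta}), and the uniqueness proof applies unchanged.
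\end{proof}

The uniqueness proof is modeled on the conservation theorem of Hawking and Ellis~\cite{HE}, with a null multiplier in place of a timelike one. It remains valid for as long as $k$ is smooth and $\Theta\geq0$. In a universe with an event horizon this can be forever.

\begin{corollary}
In the example of Section~\ref{example}, take sections $T^3$ and suppose that $a\to\infty$ at a finite conformal time, with $a'/a$ bounded below by a positive constant. Consider smooth data sufficiently close to those of Eq.~(\ref{ex}) at a time when $a<a_c$, with no symmetry. Then $X$ first vanishes along a spacelike Cauchy surface. The fluid has a unique continuation to the whole future of that surface, where it is null dust.
\end{corollary}

\begin{proof}
In Eq.~(\ref{ex}), $\partial_\tau X<0$ at $a=a_c$. By continuous dependence, $\Sigma$ is a graph smoothly close to that slice, and $d\phi$ on $\Sigma$ is smoothly close to $c_1(dx-d\tau)$. The eikonal equation is conformally invariant, so its characteristics are straight lines, followed here for a bounded time. Hence $\Psi$ stays smooth, with $d\Psi$ close in $C^1$ to $c_1(dx-d\tau)$. With $\Box_0$ the flat wave operator,
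\[
a^2\Theta=\Box_0\Psi-2(a'/a)\,\partial_\tau\Psi>0\,.
\]
Now repeat the uniqueness proof with a cutoff $\chi$ that depends on time only.
\end{proof}

\section{The constraints}\label{constraints}

In general $\Sigma$ does not remain spacelike, and streams of null dust run into each other. With two Killing fields all of this can be followed globally. From now on $\Lag=X$, and
\begin{equation}\label{metric}
g=e^{2\sigma}(-d\tau^2+dx^2)+R(\tau)\,\gamma_{ab}\,dy^ady^b ,
\end{equation}
where $x\in\mathbb{R}/\mathbb{Z}$, $\det\gamma=1$, $\sigma$ and $\gamma$ depend on $(\tau,x)$, and $R$ satisfies~(\ref{H}). This includes flat Robertson-Walker backgrounds, $R=a^2$, and expanding Gowdy spacetimes on $T^3$ in areal time, $R=\tau$.

Put $u=\tau-x$, $v=\tau+x$ and $D_\pm=\partial_\tau\pm\partial_x$. We consider flows that share the symmetry and are orthogonal to its orbits,
\begin{equation}\label{AB}
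V_\mu dx^\mu=-R^{-1/2}(A\,du+B\,dv)\,.
\end{equation}
Then $T_{uu}=A^2/R$, $T_{vv}=B^2/R$, $T_{uv}=0$ and $p=2e^{-2\sigma}AB/R$. The equations for a fluid solution become
\begin{equation}\label{euler}
D_+A^2=D_-B^2=-2hAB\,,\qquad A,B\geq0\,,
\end{equation}
whereas the scalar field obeys
\begin{equation}\label{linear}
D_+A=-hB\,,\qquad D_-B=-hA\,.
\end{equation}
The two systems agree where $A$ and $B$ are positive.

It is convenient to label points by the characteristics, $\hat A(\tau,\xi)=A(\tau,\xi+\tau)$ and $\hat B(\tau,\xi)=B(\tau,\xi-\tau)$. A subscript $0$ denotes initial values, $\av{\cdot}$ the average over the circle, and $\|\cdot\|$ the essential supremum.

\begin{theorem}\label{global}
(a) For any bounded $A_0,B_0\geq0$, Eq.~(\ref{euler}) has exactly one locally square-integrable solution for $\tau\geq\tau_0$. It is characterized by
\begin{equation}\label{obstacle}
\hat A=(\hat A_0-\alpha)_+\,,\qquad\hat B=(\hat B_0-\beta)_+\,,
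\end{equation}
where
\begin{align*}
\alpha(\tau,\xi)&=\int_{\tau_0}^\tau h(\tau')\,\hat B(\tau',\xi+2\tau')\,d\tau',\\
\beta(\tau,\xi)&=\int_{\tau_0}^\tau h(\tau')\,\hat A(\tau',\xi-2\tau')\,d\tau'.
\end{align*}
It depends continuously on the data in every $L^p$, is locally Lipschitz if the data are Lipschitz, and satisfies $\nabla_\mu S^\mu\geq0$. It coincides with the scalar field exactly as long as the gradient of the latter is future causal. That lasts forever only if $A_0$ and $B_0$ equal the same constant.

(b) Let $R=\tau$. Take smooth data for $\gamma$, Lipschitz data $A_0,B_0\geq0$, and data for $\sigma$ that satisfy the Einstein constraints. Then the Einstein-Euler equations have a unique solution of the form~(\ref{metric}), (\ref{AB}) on $[\tau_0,\infty)\times T^3$. Its metric is $C^{1,1}$, and every causal geodesic is future complete.
\end{theorem}

\begin{proof}
(a) For a locally square-integrable solution, Eq.~(\ref{euler}) says that $\hat A^2$ is absolutely continuous in $\tau$ for almost every $\xi$, with derivative $-2hAB\leq0$. While $\hat A>0$ we have $\partial_\tau\hat A=-hB$, and once $\hat A$ reaches zero it stays there. This is the first of Eqs.~(\ref{obstacle}), and the second is obtained in the same way. Conversely, Eqs.~(\ref{obstacle}) imply Eq.~(\ref{euler}).

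The map $z\mapsto z_+$ is 1-Lipschitz. Picard iteration in $L^\infty$ therefore solves Eqs.~(\ref{obstacle}) for all time, and Gronwall's lemma gives, for the difference of two solutions,
\begin{equation}
\|\delta A\|_p+\|\delta B\|_p\leq\sqrt{R/R_0}\,\big(\|\delta A_0\|_p+\|\delta B_0\|_p\big)\,.
\end{equation}
This proves uniqueness and continuous dependence. Applied to translates in $x$, with $p=\infty$, it propagates Lipschitz bounds in $x$. The equations then bound the time derivatives.

By Eqs.~(\ref{obstacle}), $D_+A=-hB\,\mathbf 1_{A>0}$ and $D_-B=-hA\,\mathbf 1_{B>0}$. Hence
\begin{equation}\label{entropy}
\nabla_\mu S^\mu=\frac{h\,e^{-2\sigma}}{\sqrt R}\big(B\,\mathbf 1_{A=0}+A\,\mathbf 1_{B=0}\big)\geq0\,.
\end{equation}
A nonnegative solution of Eq.~(\ref{linear}) solves Eq.~(\ref{euler}), so it is the fluid solution. The last claim is Theorem~\ref{rigid} with $N$ a circle.

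(b) The Einstein equations read $R_{\mu\nu}=V_\mu V_\nu$. Their components along the orbits give the same equation as in vacuum,
\begin{equation}\label{wavemap}
\partial_u(\tau\gamma^{-1}\gamma_v)+\partial_v(\tau\gamma^{-1}\gamma_u)=0\,,
\end{equation}
which has a unique global smooth solution for smooth data~\cite{Moncrief}. Write $\gamma_u\!\cdot\!\gamma_v=\frac12\mathrm{tr}(\gamma^{-1}\gamma_u\gamma^{-1}\gamma_v)$, and likewise for norms. The remaining equations are
\begin{align}
\sigma_u&=\frac\tau2|\gamma_u|^2-\frac1{8\tau}+A^2\,,\label{su}\\
\sigma_v&=\frac\tau2|\gamma_v|^2-\frac1{8\tau}+B^2\,,\label{sv}\\
\sigma_{uv}&=\frac1{16\tau^2}-\frac14\,\gamma_u\!\cdot\!\gamma_v-\frac{AB}{2\tau}\,.\label{suv}
\end{align}
The fluid equations do not involve $\sigma$ or $\gamma$, so part (a) provides $A$ and $B$. Equation~(\ref{wavemap}) implies $\partial_v(\tau|\gamma_u|^2)=\partial_u(\tau|\gamma_v|^2)=-\frac12\gamma_u\!\cdot\!\gamma_v$. Together with Eq.~(\ref{euler}), this shows that Eqs.~(\ref{su}) and~(\ref{sv}) are compatible and imply Eq.~(\ref{suv}). They determine $\sigma\in C^{1,1}$, which is periodic in $x$ because it is so initially.

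Consider a future causal geodesic with tangent of squared norm $-\varepsilon\leq0$ and Killing momenta $j_a$. Put $\mu=\varepsilon+\gamma^{ab}j_aj_b/\tau$. Then $\dot u,\dot v\geq0$ and $e^{2\sigma}\dot u\dot v=\mu$, and the geodesic equation gives
\[
\ddot\tau=-\sigma_u\dot u^2-\sigma_v\dot v^2+\tfrac12e^{-2\sigma}\partial_\tau\mu\,.
\]
The eigenvalues of $\gamma^{-1}\gamma_\tau$ are $\pm|\gamma_\tau|$, so $\partial_\tau\mu\leq(|\gamma_u|+|\gamma_v|)\mu$. Insert Eqs.~(\ref{su}) and~(\ref{sv}), and use
\[
\tfrac12|\gamma_u|\dot u\dot v\leq\frac\tau2|\gamma_u|^2\dot u^2+\frac{\dot v^2}{8\tau}
\]
and its mirror image. The result is
\[
\ddot\tau\leq\frac{\dot u^2+\dot v^2}{4\tau}\leq\frac{\dot\tau^2}{\tau}\,.
\]
Thus $\ln\tau$ is concave in the affine parameter. On a finite parameter interval $\tau$ and $\dot\tau$ are bounded. The geodesic then stays in a compact part of the tangent bundle, and can be extended.
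\end{proof}

Equations~(\ref{obstacle}) are an obstacle problem, of the kind studied for linear hyperbolic systems with convex constraints~\cite{DLS}. Here the obstacle has been derived from conservation of energy and momentum, and the second law~(\ref{entropy}) follows with it. In vacuum, future completeness is due to Ringstr\"om~\cite{Ringstrom}.

\section{Back to the example}\label{revisiting}

In the variables~(\ref{AB}), the solution~(\ref{exdust}) is $A=\sqrt{c_1c_2}$, $B=0$. How much of this survives for inhomogeneous data? The answer depends on the momentum
\begin{equation}
\Pi=\av{A^2}-\av{B^2}\,,
\end{equation}
which is conserved by Eq.~(\ref{euler}). With gravity, periodicity of $\sigma$ requires $\Pi=\frac\tau2\av{\gamma_\tau\!\cdot\!\gamma_x}$. So $\Pi$ vanishes in plane symmetry, and can take any value when gravitational waves are present. We measure time by
\[
s=\int_{\tau_0}^\tau h\,d\tau'=\tfrac12\ln(R/R_0)\,.
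\]

\begin{theorem}\label{final}
Let $(A,B)$ be a nonzero solution given by Theorem~\ref{global}.

(a) If $\Pi>0$, then $B$ vanishes identically as soon as
\begin{equation}\label{time}
s\geq\frac{\|A_0\|}{\Pi}\Big(\|B_0\|+\tfrac12h_0\av{A_0}\Big)\,.
\end{equation}
From then on the matter is null dust of fixed shape, $A=A_1(x-\tau)$, with $\av{A_1^2}=\Pi$. The case $\Pi<0$ is symmetric.

(b) If $\Pi=0$, the comoving energy $E=\av{A^2}=\av{B^2}$ stays positive and tends to zero. There is a bounded function $\delta_A(\xi)\geq0$, with essential infimum zero, such that
\begin{equation}\label{profile}
\big\|\hat A-(d_A-\delta_A)_+\big\|\leq\tfrac12h\av B\,,\qquad d_A=\int_s^\infty\!\av B\,ds'.
\end{equation}
The same holds with $A$ and $B$ exchanged.

(c) Suppose also that $\int h^2d\tau<\infty$, as in Gowdy spacetimes. For all Lipschitz data $E=O(s^{-3})$, and the exponent is optimal. If, for some $n>0$, the sets $\{\delta_A<d\}$ and $\{\delta_B<d\}$ have measure comparable to $d^{1/n}$ for small $d$, then $E$ is comparable to $s^{-2n-1}$. In that case the sets where $A>0$ and where $B>0$ have measure comparable to $1/s$.
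\end{theorem}

\begin{proof}
The main point is that each characteristic of one family meets all those of the other in a time $1/2$. The function $h\hat B$ is nonincreasing in $\tau$ at fixed $\xi$, and so is $G=h\av B$. During $[\tau,\tau+\frac12]$, the argument $\xi+2\tau'$ in the definition of $\alpha$ goes once around the circle. The increment of $\alpha$ therefore lies between $\frac12G(\tau+\frac12)$ and $\frac12G(\tau)$. So does the increment of $\av\alpha=\int G\,d\tau'$. On a shorter interval both increments lie between $0$ and $\frac12G(\tau)$. Adding over consecutive intervals, the errors telescope:
\begin{equation}\label{average}
\Big|\big[\alpha-\av\alpha\big]_{\tau_1}^{\tau_2}\Big|\leq\tfrac12h(\tau_1)\av B(\tau_1)\,,\qquad\tau_1\leq\tau_2\,.
\end{equation}
The same estimate holds for $\beta$, with $A$ in place of $B$.

(a) We have $\av A\geq\av{A^2}/\|A_0\|\geq\Pi/\|A_0\|$. Hence $\beta\geq s\Pi/\|A_0\|-\frac12h_0\av{A_0}$, and Eq.~(\ref{time}) gives $\beta\geq\|B_0\|$. Once $B=0$, the function $\hat A$ no longer changes.

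(b) Since $E'=-2h\av{AB}\geq-2hE$, the energy stays positive. If the nonincreasing quantity $\av A$ had a positive limit, the argument in (a) would make $B$, and hence $E$, vanish at a finite time. So $\av A\to0$, likewise $\av B\to0$, and $E\leq\|A_0\|\av A\to0$.

By Eq.~(\ref{average}), $\alpha-\av\alpha$ converges uniformly to a function $\alpha_\infty$, with error at most $\frac12h\av B$. Put $\mathcal A=\hat A_0-\alpha_\infty$. Then $\hat A$ differs from $(\mathcal A-\av\alpha)_+$ by at most $\frac12h\av B$. The limit of $\av\alpha$ cannot be below $\operatorname{ess\,sup}\mathcal A$, because $\av A\to0$. It cannot be above, because then $A$ would vanish at a finite time. Equation~(\ref{profile}) follows, with $\delta_A=\operatorname{ess\,sup}\mathcal A-\mathcal A$.

(c) Eventually $h\leq\frac12$. From $\av B\leq\sqrt E\leq\|A\|\leq d_A+\frac14\av B$ we get $\av B\leq\frac43d_A$, and so
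\begin{equation}\label{sandwich}
\big(\tfrac23d_A-\delta_A\big)_+\leq\hat A\leq\big(\tfrac43d_A-\delta_A\big)_+\,,
\end{equation}
and similarly for $B$. The sum $d_*=d_A+d_B$ obeys $\partial_sd_*=-\av A-\av B$.

Suppose first that the two sublevel sets have measure at least $c\,d^{1/n}$. Then Eq.~(\ref{sandwich}) gives $\partial_sd_*\leq-c'd_*^{1+1/n}$, so $d_*=O(s^{-n})$. By monotonicity, $\av A(s)\leq2d_B(s/2)/s$. Hence $E\leq\frac43d_A\av A=O(s^{-2n-1})$.

If the measures are also at most $Cd^{1/n}$, then $\partial_sd_*\geq-C'd_*^{1+1/n}$, and $d_*$ is comparable to $s^{-n}$. By Eq.~(\ref{sandwich}), $E$ is comparable to both $d_A^{2+1/n}$ and $d_B^{2+1/n}$. This gives the stated rate and the size of the supports.

Now let the data be Lipschitz. Use $2\partial_xB=D_+B+hA\,\mathbf 1_{B>0}$ in $\partial_\xi\alpha=\int h\,\partial_xB\,d\tau'$, and integrate the first term by parts along the characteristic. Since $h'\leq0$, we find
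\begin{equation}\label{lip}
|\partial_\xi\alpha|\leq\tfrac12\Big(h_0\|B_0\|+\|A_0\|\int_{\tau_0}^\infty h^2d\tau\Big)\,,
\end{equation}
and similarly for $\beta$. So $\delta_A$ and $\delta_B$ are Lipschitz. The lower bound on the measures then holds with $n=1$, and $E=O(s^{-3})$.

For optimality take $\hat A_0=\hat B_0=1-|\xi|$ on $|\xi|\leq\frac12$, with $\tau_0$ so late that $h_0+\int h^2d\tau\leq1$. Equation~(\ref{lip}) places $\delta_A$ and $\delta_B$ between $\frac12|\xi|$ and $\frac32|\xi|$. Thus $n=1$ and $E$ is comparable to $s^{-3}$.
\end{proof}

The example therefore shows the fate of every flow in this class that has net momentum, however inhomogeneous. Without momentum, the two streams wear each other down from below, and only their crests survive. For instance, quadratic minima of $\delta_A$ and $\delta_B$ give $n=2$. The matter then gathers into thin null shells, with energy of order $(\ln R)^{-5}$.

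The scalar field behaves differently. For $R=\tau$ its nonconstant Fourier modes are Bessel functions, and each retains a positive comoving energy forever. By Eqs.~(\ref{su}) and~(\ref{sv}), an inhomogeneous scalar adds to $\av\sigma$ a term that grows linearly in $\tau$. A fluid with the same Lipschitz data and $\Pi=0$ adds only $O(\tau/\ln^3\tau)$. In plane symmetry, then, the two branches differ at leading order in the geometry.

\section{Discussion}\label{discussion}

The scalar field and the fluid do part ways at $X=0$, as argued in Ref.~\cite{DT}, but at a nondegenerate crossing the fluid is not empty and its future is determined. No continuation can keep the fluid form of $T$, the conservation of $T$ and the conservation of $S$ all at once. The scalar gives up the first of these. The fluid gives up the last, with the sign required by the second law. If $S$ is meant to count a strictly conserved particle number, Theorem~\ref{local} shows that the model~(\ref{T}) cannot be continued as a fluid at all.

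Our uniqueness results do not conflict with the ambiguity of colliding null dusts~\cite{FMS}. That ambiguity lies in the choice of a matter model for the region where the streams overlap, and Eq.~(\ref{T}) fixes that choice.

Several questions remain. Without symmetry we have not treated the points where the boundary between the two phases turns timelike, and our existence result with gravity requires analytic data. Theorem~\ref{rigid} and the global results concern the canonical Lagrangian only. Finally, the self-similar solutions of Ref.~\cite{Brady} suggest that fluids with $p=K\rho$ approach the branch found here, rather than the scalar field, as $K\to1$. We have not proved this limit.

\begin{thebibliography}{99}

\bibitem{TT} R.~Tabensky and A.~H.~Taub, Commun. Math. Phys. \textbf{29}, 61 (1973).

\bibitem{DT} A.~Diez-Tejedor, \emph{Note on scalars, perfect fluids, constrained field theories, and all that}, Phys. Lett. B \textbf{727}, 27 (2013).

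\bibitem{Fournodavlos} G.~Fournodavlos, \emph{Future dynamics of FLRW for the massless-scalar field system with positive cosmological constant}, arXiv:2104.03771.

\bibitem{Gavassino} L.~Gavassino, \emph{Solitons and singularities in relativistic ultrastiff fluids}, arXiv:2504.20332.

\bibitem{LS} P.~G.~LeFloch and J.~M.~Stewart, \emph{The characteristic initial value problem for plane symmetric spacetimes with weak regularity}, arXiv:1004.2343.

\bibitem{Brady} P.~R.~Brady, M.~W.~Choptuik, C.~Gundlach and D.~W.~Neilsen, \emph{Black-hole threshold solutions in stiff fluid collapse}, arXiv:gr-qc/0207096.

\bibitem{BH} G.~V.~Bicknell and R.~N.~Henriksen, Astrophys. J. \textbf{219}, 1043 (1978).

\bibitem{HMC} T.~Harada, H.~Maeda and B.~J.~Carr, Phys. Rev. D \textbf{74}, 024024 (2006), arXiv:astro-ph/0604225.

\bibitem{CX} S.~Chandrasekhar and B.~C.~Xanthopoulos, Proc. R. Soc. Lond. A \textbf{402}, 37 (1985).

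\bibitem{FMS} A.~Feinstein, M.~A.~H.~MacCallum and J.~M.~M.~Senovilla, Class. Quantum Grav. \textbf{6}, L217 (1989).

\bibitem{Christodoulou} D.~Christodoulou, Arch. Ration. Mech. Anal. \textbf{130}, 343 (1995).

\bibitem{LR} P.~G.~LeFloch and A.~D.~Rendall, Arch. Ration. Mech. Anal. \textbf{201}, 841 (2011).

\bibitem{LL} B.~Le Floch and P.~G.~LeFloch, \emph{Stability and instability of torus-symmetric Einstein spacetimes with square-integrable connection}, arXiv:2605.31585.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Sec.~4.3.

\bibitem{Moncrief} V.~Moncrief, Ann. Phys. (N.Y.) \textbf{132}, 87 (1981).

\bibitem{DLS} B.~Despr\'es, F.~Lagouti\`ere and N.~Seguin, Nonlinearity \textbf{24}, 3055 (2011).

\bibitem{Ringstrom} H.~Ringstr\"om, Commun. Pure Appl. Math. \textbf{57}, 657 (2004).

\end{thebibliography}

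\end{document}
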